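\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathfrak M}

\title{The van der Corput property for polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all intersective polynomials $P\in\Z[x_1,\dots,x_s]$ whose values satisfy a power-saving van der Corput property with nonnegative coefficients. There are exactly two obstructions: $P$ may be of the form $g(h)$ with $\deg g\ge2$, or, for infinitely many primes $p$, no two small nonzero $p$-adic values of $P$ may be negatives of each other. In particular, a homogeneous polynomial has the property if and only if it is not a constant multiple of a proper power. The same conditions characterize optimal recurrence with a polynomial error term, namely that every $A\subseteq[N]$ satisfies $|A\cap(A+d)|\ge|A|^2/N-O(N^{1-c})$ for some nonzero value $d$ of $P$.
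\end{abstract}

\tableofcontents

\section{Introduction}

Let $P\in\Z[x_1,\dots,x_s]$ be nonconstant and \emph{intersective}, meaning that it has a root modulo every positive integer. Put
\[
 D_P(N)=\{|P(x)|:x\in\Z^s\}\cap[1,N].
\]
For large $N$, let $\gamma_P(N)$ be the least $\gamma$ for which there are coefficients $c_d\ge0$ with
\begin{equation}\label{eq:vdc}
 \sum_{d\in D_P(N)}c_d=1,\qquad
 \sum_{d\in D_P(N)}c_d\cos(2\pi d\theta)\ge-\gamma\quad(\theta\in\R/\Z).
\end{equation}
We call $P$ \emph{composite} if $P=g(h)$ with $g\in\Q[T]$, $\deg g\ge2$, and $h\in\Q[x_1,\dots,x_s]$. We call $P$ \emph{symmetric at} a prime $p$ if there are nonzero $t\in\Z_p$ of arbitrarily large valuation such that both $t$ and $-t$ lie in $P(\Z_p^s)$. The following theorem decides, for every $P$, whether $\gamma_P(N)$ decays like a power of $N$.

\begin{theorem}[Classification]\label{thm:main}
There is a constant $c=c(P)>0$ such that $\gamma_P(N)\ll_PN^{-c}$ if and only if $P$ is not composite and is symmetric at all but finitely many primes.
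\end{theorem}

We prove the necessity of the two conditions in a quantitative form.

\begin{theorem}[Lower bounds]\label{thm:lower}
If $P$ is composite, then $\gamma_P(N)\gg_P(\log N)^{-2}$. If $P$ fails to be symmetric at infinitely many primes, then $\gamma_P(N)\ge N^{-C/\log\log N}$ for some $C=C(P)$ and all large $N$.
\end{theorem}

In the most familiar cases the conditions are easy to check.

\begin{corollary}\label{cor:forms}
If $P$ is homogeneous, then $\gamma_P(N)$ has a power saving if and only if $P$ is not a constant multiple of a proper power. If $P$ is intersective and absolutely irreducible, then $\gamma_P(N)$ has a power saving.
\end{corollary}

This covers every nondegenerate binary quadratic form, the form $x^k+y^k$ for every $k$, and the norm form of every number field. The classification also has a combinatorial counterpart.

\begin{corollary}[Optimal recurrence with a polynomial error term]\label{cor:recurrence}
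The conditions of Theorem \ref{thm:main} hold if and only if there are $c,C>0$ with the following property. For every $N$ and every $A\subseteq[N]$, there is an $x\in\Z^s$ such that $P(x)\ne0$ and
\[
 |A\cap(A+P(x))|\ge\frac{|A|^2}{N}-CN^{1-c}.
\]
\end{corollary}

The symmetry condition cannot be omitted. Consider $P=x^2\bigl(x^2+(y^2+1)^2\bigr)$. If $p\equiv3\pmod4$, then every $p$-adic value of $P$ divisible by $p$ is a square, so $P$ is not symmetric at $p$. Yet $P$ is not composite. Indeed, all components of the curve $P=0$ pass through $(0,i)$, so in a decomposition $P=g(h)$ the polynomial $g$ has only one root, and this root is simple because $P$ has a simple factor.

Inequalities of the type \eqref{eq:vdc} originate in the work of Kamae--Mend\`es France \cite{KMF} and Ruzsa \cite{Ruzsa}; see also \cite{Montgomery}. Addressing a problem of Ruzsa and Montgomery, Slijep\v{c}evi\'c \cite{Sli} proved that $\gamma_P(N)\ll(\log N)^{-1/3}$ for $P=x^2$, and he records Ruzsa's lower bound $\gamma_P(N)\gg1/\log N$ in this case. Nin\v{c}evi\'c and Slijep\v{c}evi\'c \cite{NS} obtained logarithmic upper bounds for odd polynomials in one variable, and the lower bound $\gg1/\log N$ for odd powers. By contrast, Fan and Lott \cite{FL1} proved that $\gamma_P(N)\ll_\eps N^{-1/8+\eps}$ for $P=x^2+y^2$. Kalogirou, Lott, Magyar and Singha Roy have also obtained a power saving by the van der Corput method, for sums of an even number of equal odd powers (see the account in \cite[Section 1]{FLMMR}). Theorem \ref{thm:main} locates the boundary between the polynomials that admit a power saving and those that do not. Our exponent $c(P)$ is small, and it does not compete with $1/8$ for $x^2+y^2$.

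The problem changes if the $c_d$ may be negative. A power saving then holds for shifted primes \cite{Green} and for cubes \cite{FLMMR}, although not for squares \cite{FL2}. Signed coefficients suffice to find a value of $P$ in $A-A$, but they do not give the main term $|A|^2/N$ of Corollary \ref{cor:recurrence}. The same distinction separates that corollary from the bounds for sets with no polynomial differences due to Doyle and Rice \cite{DR} in several variables and to OpenAI \cite{OAI} in one variable. For the recurrence problem itself, Lyall and Magyar \cite{LM} showed that if $s=1$ and $P(0)=0$, then the error term $\eps N$ is admissible once $N\ge\exp\exp(C\eps^{-1}\log\eps^{-1})$.

We use the positivity mechanism of Fan and Lott \cite{FL1}: if the complete sum and the oscillatory integral both lie in the sector $|\arg z|\le\pi/4$, then their product has nonnegative real part. For $x^2+y^2$, only the prime $2$ contributes to the argument of the complete sum. For a general $P$, even for $x^4+y^4$, infinitely many primes contribute, and their contributions add up. Giving extra weight to multiples of $p$, as in \cite{Sli,NS,FL1}, reduces the contribution of $p$, but an integer up to $N$ has a limited number of prime factors. We therefore also reweight the variables modulo $p$ so that the local factor becomes real. To keep the coefficients nonnegative, we impose these corrections through the square of a truncated divisor sum, as in Selberg's sieve. The main point is that the two devices can be balanced so that truncation causes only a small \emph{relative} error in every complete sum with denominator up to a power of $N$, however many prime factors it has.

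\section{Notation}

\begin{itemize}[leftmargin=*]
\item We write $[N]=\{1,\dots,N\}$, $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. The Fourier transform on $\R$ is $\widehat G(t)=\int G(u)e(-tu)\,du$. For a vector $t$, $|t|$ is the maximum norm.

\item The degree of $P$ is $k$. Implied constants may depend on $P$ and on constants that have already been fixed.

\item The letter $p$ denotes a prime and $v_p$ the $p$-adic valuation. The valuation of a vector is the least valuation of a coordinate. Haar measure on $\Z_p^s$ has mass $1$.

\item An element $\xi\in\Z[1/p]/\Z$ has \emph{level} $j$ if its reduced denominator is $p^j$. For a locally constant function $f$ on $\Z_p^s$, we put
\[
 I_p(f,\xi)=\int_{\Z_p^s}f(x)e(\xi P(x))\,dx.
\]

\item A periodic function $\phi$ on $\Z$ is a finite sum $\sum_\theta\widehat\phi(\theta)e(n\theta)$, and we call the numbers $\widehat\phi(\theta)$ its Fourier coefficients.
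\end{itemize}

\section{Local densities}\label{sec:local}

We begin with three facts that hold for every nonconstant $P$. The first describes the sets
\[
 V_{p,j}=\{u\in\Z_p^\times:p^ju\in P(\Z_p^s)\}.
\]
It follows from standard results, as we explain in Appendix \ref{app:zero}.

\begin{lemma}[Values near zero]\label{lem:values}
There are integers $m\ge4k$ and $j_0\ge1$ such that, for all large $p$ and all $j\ge j_0$, the set $V_{p,j}$ is a union of cosets of $(\Z_p^\times)^m$ and $V_{p,j+m}=V_{p,j}$. Moreover, the set of primes at which $P$ is not symmetric is either finite or of positive natural density among the primes.
\end{lemma}

The second is a form of Hensel's lemma. If $x\in\Z_p^s$ and $r>g=v_p(\nabla P(x))$, then
\begin{equation}\label{eq:hensel}
 P\text{ maps the uniform law on }x+p^r\Z_p^s
 \text{ to the uniform law on }P(x)+p^{r+g}\Z_p.
\end{equation}
Indeed, the polynomial $p^{-r-g}(P(x+p^ry)-P(x))$ has coefficients in $\Z_p$ and reduces modulo $p$ to a nonzero linear form in $y$.

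Third, $P$ has finitely many complex critical values, all of them algebraic. By the Nullstellensatz there is therefore a nonzero $\Phi\in\Z[T]$ such that
\begin{equation}\label{eq:null}
 \Phi(P)\in(\partial_1P,\dots,\partial_sP)\subseteq\Z[x_1,\dots,x_s].
\end{equation}

From here to the end of Section \ref{sec:finish}, we assume that $P$ is intersective, not composite, and symmetric at all large primes. By adding a dummy variable, making a unimodular change of variables, and replacing $P$ by $-P$ if necessary, we may assume that $s\ge2$ and that the coefficient $a_0$ of $x_1^k$ in $P$ is positive. Let $p_0>a_0m$ be a large constant. In the next two lemmas, the implied constants for $p>p_0$ do not depend on $p_0$.

\begin{lemma}[The correcting factor]\label{lem:rho}
For every $p>p_0$ there is a function $\rho_p:\Z_p^s\to[0,2]$, periodic modulo $p$, with the following properties. If $\xi$ has level $j$, then $I_p(\rho_p^2,\xi)$ is real, and it vanishes when $j\ge2$. Furthermore,
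\begin{equation}\label{eq:rho}
 I_p(f,\xi)=1_{j=0}+O\bigl(\min\{p^{-1},p^{-j/(2k)}\}\bigr)
 \qquad(f\in\{1,\rho_p,\rho_p^2\}).
\end{equation}
\end{lemma}

\begin{proof}
A polynomial that is not composite over $\Q$ is not composite over $\overline\Q$, and by the Bertini--Krull theorem $P-T$ is then irreducible over $\overline{\Q(T)}$; see \cite{BDN} for both facts. This has two consequences. By a theorem of Katz \cite[Th\'eor\`eme 2.3.1]{Katz},
\begin{equation}\label{eq:katz}
 \sum_{x\in\F_p^s}e(aP(x)/p)\ll p^{s-1}\qquad(p\nmid a).
\end{equation}
By the Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ}, there is a nonzero $\Psi\in\Z[T]$ such that $P-t$ is absolutely irreducible over $\F_p$ whenever $t\in\F_p$ and $\Psi(t)\ne0$.

Let $T_p\subseteq\F_p$ consist of the roots of $\Phi\Psi$ and their negatives, so that $|T_p|\ll1$. Put
\[
 \sigma(t)=p^{1-s}\#\{x\in\F_p^s:P(x)=t\}.
\]
We have $\sigma(t)\le k$ for all $t$. For $t\notin T_p$, the fibre $P=t$ is nonsingular by \eqref{eq:null}, and $\sigma(t)=1+O(p^{-1/2})$ by the Lang--Weil estimate \cite{LW}. Reducing $P(x)$ modulo $p$, define
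\[
 \rho_p(x)=
 \begin{cases}
 \sigma(P(x))^{-1/2},&P(x)\notin T_p,\\
 0,&P(x)\in T_p.
 \end{cases}
\]

Suppose first that $j\le1$. For $f=1$, the estimate \eqref{eq:rho} follows from \eqref{eq:katz}. Next,
\[
 I_p(\rho_p^2,\xi)=\frac1p\sum_{t\notin T_p}e(\xi t)=1_{j=0}+O(1/p),
\]
and this is real because $T_p=-T_p$. Since $\sigma^{1/2}=(1+\sigma)/2+O(1/p)$ outside $T_p$, we also have
\[
 I_p(\rho_p,\xi)=\frac1p\sum_{t\notin T_p}\sigma(t)^{1/2}e(\xi t)
 =\frac{1_{j=0}+I_p(1,\xi)}2+O(1/p).
\]

Now let $j\ge2$. By \eqref{eq:hensel}, the integral of $e(\xi P)$ vanishes on every class modulo $p$ on which $P\notin T_p$. Hence $I_p(\rho_p,\xi)=I_p(\rho_p^2,\xi)=0$ and $I_p(1,\xi)\ll1/p$. Finally, Hua's estimate \cite[Theorem 7.1]{Vaughan}, applied in the variable $x_1$, gives $I_p(1,\xi)\ll p^{-j/(2k)}$.
\end{proof}

\begin{lemma}[Densities near a root]\label{lem:f}
For every prime $p$ there are positive integers $n_p,m_p,A_p\ll1$ and probability densities $f_{p,\ell}$ on $\Z_p^s$, indexed by $\ell\ge1$ and periodic modulo $p^{O(\ell)}$, such that for $\xi$ of level $j$,
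\[
 I_p(f_{p,\ell},\xi)=
 \begin{cases}
 1,&j\le n_p+m_p\ell,\\
 0,&j>n_p+m_p\ell+A_p.
 \end{cases}
\]
If $p>p_0$, then $m_p=m$ and $A_p=1$, and in the remaining case $j=n_p+m\ell+1$ the number $I_p(f_{p,\ell},\xi)$ is real and $O(p^{-1/2})$.
\end{lemma}

\begin{proof}
We first find a nonempty union $U_p\subseteq\Z_p^\times$ of classes modulo $p^{A_p}$ such that
\begin{equation}\label{eq:shell}
 p^{n_p+m_p\ell}U_p\subseteq P(\Z_p^s)\qquad(\ell\ge1).
\end{equation}
For $p>p_0$, symmetry at $p$ and Lemma \ref{lem:values} give $n_p\in[j_0,j_0+m)$ and $u\in V_{p,n_p}\cap(-V_{p,n_p})$. We take $U_p=\pm u(\Z_p^\times)^m$, which is a union of classes modulo $p$.

For $p\le p_0$, intersectivity and compactness give a root of $P$ in $\Z_p^s$. On the line through this root in the $x_1$ direction, $P$ has the form $ct^n(1+tF(t))$ with $c\ne0$, $n\ge1$ and $F\in\Q_p[t]$. Substituting $t=p^\ell y$ and applying Hensel's lemma at $y=1$, we see that $P(\Z_p^s)$ contains $cp^{n\ell}(1+p^{2v_p(n)+1}\Z_p)$ for all large $\ell$. This gives \eqref{eq:shell} with $m_p=n$ and with $n_p$ as large as we please.

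Write $\Phi=T^\alpha\Phi_0$ with $\Phi_0(0)\ne0$. We may assume that $n_p>v_p(\Phi_0(0))$ for all $p$. Fix $\ell$, and put $J=n_p+m_p\ell$ and $L=2(\alpha+1)J+A_p$. Partition $p^JU_p$ into classes modulo $p^L$, and for each class choose a point $x$ that $P$ maps into it. By \eqref{eq:null},
\[
 g=v_p(\nabla P(x))\le v_p(\Phi(P(x)))\le(\alpha+1)J.
\]
Thus \eqref{eq:hensel} applies with $r=L-g$, and $P$ maps the uniform law on $x+p^{L-g}\Z_p^s$ to the uniform law on the given class. Let $f_{p,\ell}$ be the average of the uniform densities on these balls. It is periodic modulo $p^L$, and its image under $P$ is the uniform law on $p^JU_p$. The two displayed values of $I_p(f_{p,\ell},\xi)$ follow. The last assertion follows from $U_p=-U_p$ and the bound for Gauss sums.
\end{proof}

\section{Defining the weight}\label{sec:weight}

We shall fix constants in the following order: $p_0$ and $K$ large, then $\delta\in(0,1/2)$ small, then $\eta\in(0,1)$ small, and finally $C_0$ and $B$ large. Given a large parameter $R$, put
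\[
 Q=R^\eta,\qquad X=R^B,\qquad\lambda_p=\frac{\log p}{\log Q}.
\]
Fix a smooth $G\ge0$, supported on $[-1,1]$, such that
\begin{equation}\label{eq:G}
 G(0)=1,\qquad\widehat G(t)\ll\exp(-|t|^{4/5}).
\end{equation}
For example, one may take a multiple of the infinite convolution of the uniform densities on the intervals $|u|\le n^{-6/5}/10$, $n\ge1$.

For $p\le Q$ and $\ell\ge1$, define
\begin{equation}\label{eq:b}
 b(p^\ell)=
 \begin{cases}
 (1-\delta)^\ell,&p\le p_0,\\[4pt]
 \dfrac{Kp^{-(\ell-1)/4}}{p^{1/2}+p\lambda_p^{1/5}},&p_0<p\le Q.
 \end{cases}
\end{equation}
Geometric weights on valuations are also used in \cite{FL2,FLMMR}. The arithmetic part of our weight is
\begin{equation}\label{eq:W}
 W(x)=\sum_vG\Bigl(\frac{\log v}{\log R}\Bigr)
 \prod_{p^\ell\parallel v}b(p^\ell)f_{p,\ell}(x)\cdot
 \Biggl(\sum_{(d,v)=1}G\Bigl(\frac{\log d}{\log R}\Bigr)
 \prod_{p\mid d}(\rho_p(x)-1)\Biggr)^2.
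\end{equation}
Here $v$ and $d$ are positive integers with no prime factor exceeding $Q$, the integer $v$ is divisible by every prime $p\le p_0$, and $d$ is squarefree. Clearly $W\ge0$. Only $v,d\le R$ contribute, so
\begin{equation}\label{eq:classes}
 \begin{minipage}{0.8\textwidth}
 $W$ is a linear combination of $R^{O(1)}$ indicator functions of residue classes in $\Z^s$, with moduli and coefficients of size $R^{O(1)}$.
 \end{minipage}
\end{equation}
Here and below, the exponents written as $O(1)$ are independent of $B$.

The factor $\lambda_p^{1/5}$ in \eqref{eq:b} meets two opposing requirements. The cutoff $G$ will disturb the terms belonging to $p$ by a proportion which we bound in terms of $\lambda_p^{4/5}$. At a prime dividing a denominator $q\le Q$, terms of size $1/p$ must be compared with $b(p)$, so we need $\sum_{p\mid q}\lambda_p^{4/5}/(pb(p))$ to be bounded. At the other primes we need $\sum_{p\le Q}b(p)\lambda_p^{4/5}$ to be bounded. The choice $b(p)=K/p$ would fail the first requirement, whereas \eqref{eq:b} satisfies both.

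We turn to the archimedean part. Choose a smooth function $\varphi$, supported on $[R^{-1/2},R]$, such that $|\varphi'|\le R^{O(1)}$ and
\[
 0\le\varphi(u)\le(\pi u)^{-1/2}e^{-u},
\]
with equality on the right for $2R^{-1/2}\le u\le R/2$. Let $\psi$ be a fixed smooth probability density supported on $[0,1]^{s-1}$, and put $Y=X/R$. For $x=(x_1,x')\in\R^s$, set
\[
 w(x)=1_{x_1>0}\,\frac{\partial_1P(x)}{X^k}\,
 \varphi\Bigl(\frac{P(x)}{X^k}\Bigr)\,
 \frac{\psi(x'/Y)}{Y^{s-1}}.
\]
Suppose that $|x'|\le Y$, and let $C$ be a large constant. For $0\le x_1\le CY$ we have $P(x)\ll X^k/R$, so $w(x)=0$. For $x_1\ge CY$ we have $\partial_1P(x)>0$ and $P(x)\asymp x_1^k$. Hence $w$ is smooth and nonnegative, and
\begin{equation}\label{eq:w}
 w(x)=0\text{ unless }|x|\ll RX,\qquad
 w\le R^{O(1)}X^{-s},\qquad
 |\nabla w|\le R^{O(1)}X^{-s-1}.
\end{equation}
Substituting $u=P(x)/X^k$ for $x_1$ gives, uniformly in $\beta\in\R$,
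\begin{equation}\label{eq:integral}
 \int_{\R^s}w(x)e(\beta P(x))\,dx
 =\int\varphi(u)e(\beta X^ku)\,du
 =(1-2\pi i\beta X^k)^{-1/2}+O(R^{-1/4}).
\end{equation}
The main term has modulus at most $1$ and argument in $(-\pi/4,\pi/4)$.

Our exponential sum is
\[
 \cS_R(\theta)=\sum_{x\in\Z^s}W(x)w(x)e(\theta P(x)).
\]

\begin{theorem}\label{thm:S}
For a suitable choice of the constants there is a $c>0$ such that, for all large $R$, we have $\cS_R(0)>0$ and
\[
 \Re\cS_R(\theta)\ge-R^{-c}\cS_R(0)\qquad(\theta\in\T).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorems \ref{thm:lower} and \ref{thm:S}]
The conditions are necessary by Theorem \ref{thm:lower}. For sufficiency, take $R=N^{1/(Bk+1)}$. On the support of $w$ we have $0<P(x)\le RX^k=N$. The coefficients
\[
 c_d=\frac1{\cS_R(0)}\sum_{P(x)=d}W(x)w(x)
\]
are therefore nonnegative and satisfy \eqref{eq:vdc} with $\gamma=R^{-c}$.
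\end{proof}

\section{The complete sum}\label{sec:complete}

For a reduced fraction $a/q$, let $\cC(a/q)$ be the mean value over $\Z^s$ of the periodic function $W(x)e(aP(x)/q)$. We show that it lies in the sector $|\arg z|\le\pi/4$ when $q\le Q$ and is small when $q>Q$.

We expand the cutoffs by Fourier inversion, as in \cite[Appendix D]{GT10}. For $t\in\R^3$ and $p\le Q$, write $z_i=z_{i,p}=e(\eta\lambda_pt_i)$ for $i=1,2,3$, and define
\begin{equation}\label{eq:E}
 E_p(t,\xi)=H_p(t,\xi)+\sum_{\ell\ge1}b(p^\ell)z_3^\ell I_p(f_{p,\ell},\xi).
\end{equation}
Here $H_p=0$ for $p\le p_0$, while for $p>p_0$,
\begin{align}
 H_p(t,\xi)&=I_p\bigl((1+z_1(\rho_p-1))(1+z_2(\rho_p-1)),\xi\bigr)\notag\\
 &=I_p(\rho_p^2,\xi)+(2-z_1-z_2)I_p(\rho_p-\rho_p^2,\xi)
 +(1-z_1)(1-z_2)I_p((1-\rho_p)^2,\xi).\label{eq:H}
\end{align}
For $p>Q$, put $E_p(t,\xi)=I_p(1,\xi)$. Write $a/q=\sum_p\xi_p$ modulo $1$, where $\xi_p\in\Z[1/p]/\Z$ has level $v_p(q)$. Opening the square in \eqref{eq:W} and using the Chinese remainder theorem, we obtain
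\begin{equation}\label{eq:euler}
 \cC(a/q)=\int_{\R^3}\widehat G(t_1)\widehat G(t_2)\widehat G(t_3)
 \prod_pE_p(t,\xi_p)\,dt.
\end{equation}
All but finitely many factors equal $1$, and all the sums converge absolutely.

For $\xi$ of level $j$, let $\ell(\xi)$ be the least $\ell\ge1$ with $j\le n_p+m_p\ell$, except that we put $\ell(\xi)=0$ when $p>p_0$ and $j=0$. Thus
\begin{equation}\label{eq:ell}
 j\ll\ell(\xi)\le\max\{j,1\}.
\end{equation}
With $\tau=(\eta|t|)^{4/5}$, we have
\begin{equation}\label{eq:z}
 |z_i-1|\ll\min\{1,\eta|t|\lambda_p\}\le\tau\lambda_p^{4/5}.
\end{equation}
The implied constants in the next two lemmas are independent of $\eta$.

\begin{lemma}[Large primes]\label{lem:large}
Suppose that $p_0$ and $K$ are large enough. Let $p_0<p\le Q$, let $\xi$ have level $j$, and put $\ell=\ell(\xi)$. Then $E_p(0,\xi)$ is real and positive. If $j=0$, then
\[
 E_p(0,0)\ge1,\qquad|E_p(t,0)|\le1+O(b(p)),\qquad
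 \frac{E_p(t,0)}{E_p(0,0)}=1+O\bigl(\tau b(p)\lambda_p^{4/5}\bigr).
\]
If $j\ge1$, then
\[
 E_p(t,\xi)\ll b(p^\ell),\qquad
 \frac{z_3^{-\ell}E_p(t,\xi)}{E_p(0,\xi)}
 =1+O\bigl(\tau(p^{-1/4}\lambda_p^{4/5}+\lambda_p)\bigr).
\]
\end{lemma}

\begin{proof}
At $t=0$, every term of \eqref{eq:E} is real by Lemmas \ref{lem:rho} and \ref{lem:f}.

Let $j=0$. By \eqref{eq:rho} and \eqref{eq:H},
\[
 H_p(t,0)=1+O(1/p),\qquad H_p(t,0)-H_p(0,0)\ll\tau\lambda_p^{4/5}/p.
\]
The series in \eqref{eq:E} is $\sum_{n\ge1}b(p^n)z_3^n$. The three assertions now follow from $b(p)\ge K/(2p)$ and $|z_3^n-1|\le n|z_3-1|$.

Let $j\ge1$. If $\ell\ge2$, then $j>m(\ell-1)\ge4k(\ell-1)$. In all cases, therefore,
\[
 \min\{p^{-1},p^{-j/(2k)}\}\le p^{-1-(\ell-1)/4}=\eps_pb(p^\ell),
 \qquad\text{where }\eps_p=\frac{p^{-1/2}+\lambda_p^{1/5}}K\le\frac2K.
\]
Also $H_p(0,\xi)=I_p(\rho_p^2,\xi)$ vanishes unless $j=1$, in which case $\ell=1$. Hence \eqref{eq:rho}, \eqref{eq:H} and \eqref{eq:z} give
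\begin{equation}\label{eq:Hbound}
 H_p(t,\xi)\ll\eps_pb(p^\ell),\qquad
 z_3^{-\ell}H_p(t,\xi)-H_p(0,\xi)\ll\tau\lambda_p^{4/5}\eps_pb(p^\ell).
\end{equation}
By Lemma \ref{lem:f}, the series in \eqref{eq:E} equals
\begin{equation}\label{eq:series}
 z_3^\ell b(p^\ell)\Bigl(1+\vartheta z_3^{-1}+\sum_{n\ge1}p^{-n/4}z_3^n\Bigr),
\end{equation}
where $\vartheta=0$ if $\ell=1$, and $\vartheta=p^{1/4}I_p(f_{p,\ell-1},\xi)\ll p^{-1/4}$ otherwise. Consequently
\[
 E_p(t,\xi)=z_3^\ell b(p^\ell)\bigl(1+O(p_0^{-1/4}+K^{-1})\bigr),
\]
with an implied constant independent of $p_0$ and $K$. This proves the upper bound, and it gives $E_p(0,\xi)\ge b(p^\ell)/2$ when $p_0$ and $K$ are large. The bracket in \eqref{eq:series} differs from its value at $t=0$ by $O(\tau\lambda_p^{4/5}p^{-1/4})$. Together with \eqref{eq:Hbound}, this proves the last assertion.
\end{proof}

\begin{lemma}[Small primes]\label{lem:small}
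Suppose that $\delta$ is small enough. Let $p\le p_0$ and $\ell=\ell(\xi)$. Then $E_p(0,0)\ge1$ and $E_p(0,\xi)\ne0$, and
\[
 |\arg E_p(0,\xi)|\le\frac{\pi}{8p_0},\qquad
 E_p(t,\xi)\ll_\delta b(p^\ell),\qquad
 \frac{z_3^{-\ell}E_p(t,\xi)}{E_p(0,\xi)}=1+O_\delta(\tau).
\]
\end{lemma}

\begin{proof}
We have $E_p(0,0)=(1-\delta)/\delta\ge1$. In general, $I_p(f_{p,n},\xi)$ equals $1$ for $n\ge\ell$, vanishes for $n<\ell-A_p$, and has modulus at most $1$ in between. Thus
\[
 E_p(0,\xi)=(1-\delta)^\ell\bigl(\delta^{-1}+O(1)\bigr),
\]
with an implied constant independent of $\delta$. This gives the bound on the argument. The other two estimates follow by summing over $n\ge\ell-A_p$ and using $|z_3^{n-\ell}-1|\ll|n-\ell|\tau$.
\end{proof}

\begin{proposition}[Small denominators]\label{prop:sector}
Suppose that $\eta$ is small enough. Then $\cC(0)\ge1/2$, and
\[
 |\arg\cC(a/q)|\le\pi/4\qquad(q\le Q).
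\]
\end{proposition}

\begin{proof}
Since $q\le Q$, we have $\sum_pv_p(q)\lambda_p\le1$. H\"older's inequality gives
\[
 \sum_{p\mid q}p^{-1/4}\lambda_p^{4/5}
 \le\Bigl(\sum_pp^{-5/4}\Bigr)^{1/5}\Bigl(\sum_{p\mid q}\lambda_p\Bigr)^{4/5}\ll1,
\]
while Chebyshev's estimate gives
\[
 \sum_{p_0<p\le Q}b(p)\lambda_p^{4/5}
 \le\frac K{(\log Q)^{3/5}}\sum_{p\le Q}\frac{(\log p)^{3/5}}p\ll1.
\]
The relative errors in Lemmas \ref{lem:large} and \ref{lem:small} therefore sum to $O(\tau)$. By \eqref{eq:ell} we also have $\sum_{p\le Q}\ell(\xi_p)\lambda_p\ll1$, so that
\[
 \prod_{p\le Q}z_{3,p}^{\ell(\xi_p)}
 =e\Bigl(\eta t_3\sum_{p\le Q}\ell(\xi_p)\lambda_p\Bigr)=1+O(\tau).
\]
The factors with $p>Q$ equal $1$. It follows that, for a constant $C$ independent of $\eta$,
\[
 \Bigl|\prod_p\frac{E_p(t,\xi_p)}{E_p(0,\xi_p)}-1\Bigr|\le e^{C\tau}-1.
\]
Insert this in \eqref{eq:euler}. Since $\int\widehat G=G(0)=1$, the bound \eqref{eq:G} yields
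\[
 \Bigl|\frac{\cC(a/q)}{\prod_pE_p(0,\xi_p)}-1\Bigr|
 \ll\int_{\R^3}e^{-|t|^{4/5}}\bigl(e^{C(\eta|t|)^{4/5}}-1\bigr)\,dt.
\]
By dominated convergence, we can choose $\eta$ so that the left side is at most $1/10$ for all $q\le Q$. The product in the denominator has argument at most $\pi/8$ in absolute value, and it is at least $1$ when $q=1$. Both assertions follow.
\end{proof}

\begin{proposition}[Large denominators]\label{prop:decay}
There is a $\kappa>0$ such that $\cC(a/q)\ll Q^{-\kappa}$ whenever $q>Q$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:large} and \ref{lem:small}, together with \eqref{eq:b} and \eqref{eq:ell}, there is a $\kappa>0$ such that $E_p(t,\xi_p)\ll p^{-3\kappa v_p(q)}$ for every $p\mid q$ with $p\le Q$. After decreasing $\kappa$, the same holds for $p>Q$ by \eqref{eq:rho}. The primes dividing $q$ therefore contribute a factor $O(q^{-2\kappa})$ to \eqref{eq:euler}, by the divisor bound. The others contribute
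\[
 \ll\exp\Bigl(O\Bigl(\sum_{p_0<p\le Q}b(p)\Bigr)\Bigr)
 \le\exp\bigl(O((\log Q)^{1/5})\bigr)\ll Q^\kappa,
\]
because $\sum_pp^{-1}(\log p)^{-1/5}$ converges.
\end{proof}

\section{Major arcs}

Let $\cM$ be the set of $\theta\in\T$ that can be written as
\begin{equation}\label{eq:major}
 \theta=\frac aq+\beta,\qquad(a,q)=1,\qquad q\le R^{C_0},\qquad|\beta|\le R^{C_0}X^{-k}.
\end{equation}

\begin{proposition}[Major-arc estimate]\label{prop:major}
If $B$ is large enough in terms of $C_0$, then for $\theta$ as in \eqref{eq:major},
\[
 \cS_R(\theta)=\cC(a/q)(1-2\pi i\beta X^k)^{-1/2}+O\bigl(\cC(0)R^{-1/4}\bigr).
\]
\end{proposition}

\begin{proof}
In this proof the exponents $O(1)$ may depend on $C_0$. By \eqref{eq:w}, the function $F(x)=w(x)e(\beta P(x))$ is supported on $|x|\ll RX$ and satisfies $|\nabla F|\le R^{O(1)}X^{-s-1}$. If $M\le R^{O(1)}$ and $B$ is large, comparing $F$ with its average on cubes of side $M$ gives
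\[
 \sum_{x\equiv r\ (\mathrm{mod}\ M)}F(x)=M^{-s}\int_{\R^s}F+O\bigl(R^{O(1)}X^{-1}\bigr).
\]
Split each class in \eqref{eq:classes}, of modulus $D$ say, into classes modulo $M=Dq$, on which $e(aP(x)/q)$ is constant. Summing over all classes, we obtain
\[
 \cS_R(\theta)=\cC(a/q)\int_{\R^s}F+O\bigl(R^{O(1)}X^{-1}\bigr).
\]
The error is $O(1/R)$ for large $B$. Now use \eqref{eq:integral}, noting that $|\cC(a/q)|\le\cC(0)$ and $\cC(0)\ge1/2$.
\end{proof}

\section{Minor arcs}

We use Weyl's inequality in the following form \cite[Section 4]{GT12}. Let $0<\eps<1/2$, and let $f$ be a real polynomial of degree at most $k$ in which $y^k$ has coefficient $\alpha$. If $|\sum e(f(y))|\ge\eps L$, where $y$ runs over $L$ consecutive integers, then there is a positive integer $q\le\eps^{-O_k(1)}$ with $\|q\alpha\|\le\eps^{-O_k(1)}L^{-k}$. Here $\|\cdot\|$ is the distance to the nearest integer.

\begin{proposition}[Minor-arc estimate]\label{prop:minor}
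There is a choice of $C_0$, independent of $B$, such that $|\cS_R(\theta)|\le1/R$ for all $\theta\notin\cM$.
\end{proposition}

\begin{proof}
Suppose that $|\cS_R(\theta)|>1/R$. By \eqref{eq:classes} and the pigeonhole principle, there are $D\le R^{O(1)}$, $r\in\Z$ and $x'\in\Z^{s-1}$ such that
\[
 \Bigl|\sum_{y\in\Z}w(r+Dy,x')\,e(\theta P(r+Dy,x'))\Bigr|\ge R^{-O(1)}X^{1-s}.
\]
By \eqref{eq:w} and partial summation, there is an interval of $L\ll RX$ consecutive integers on which
\[
 \Bigl|\sum_ye(\theta P(r+Dy,x'))\Bigr|\ge R^{-O(1)}X.
\]
In particular $L\ge R^{-O(1)}X$. The coefficient of $y^k$ in the phase is $\theta a_0D^k$. Weyl's inequality therefore gives a positive integer $q'\le R^{O(1)}$ with $\|q'a_0D^k\theta\|\le R^{O(1)}X^{-k}$. Hence $\theta\in\cM$ if $C_0$ is large enough.
\end{proof}

\section{Finishing the argument}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:S}]
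Choose $p_0,K,\delta,\eta$ as in Section \ref{sec:complete}, then $C_0$ as in Proposition \ref{prop:minor}, and then $B$ as in Proposition \ref{prop:major}. Taking $\theta=0$ in the latter gives $\cS_R(0)\asymp\cC(0)\gg1$.

If $\theta\notin\cM$, then $|\cS_R(\theta)|\le1/R$. Suppose that $\theta$ is as in \eqref{eq:major}. If $q>Q$, the main term in Proposition \ref{prop:major} is $O(R^{-\eta\kappa})$ by Proposition \ref{prop:decay}. If $q\le Q$, both of its factors lie in the sector $|\arg z|\le\pi/4$ by Proposition \ref{prop:sector}, so its real part is nonnegative. The theorem follows with any positive $c<\min\{1/4,\eta\kappa\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
A homogeneous $P$ vanishes at $0$, so it is intersective. Comparing terms of top degree in $P=g(h)$ shows that it is composite exactly when it is a constant multiple of a proper power. Suppose that it is not. For large $p$, form the set $T_p$ as in the proof of Lemma \ref{lem:rho}, which did not use symmetry, and choose a unit $t\in\Z_p$ whose reduction is not in $T_p$. By \eqref{eq:hensel}, both $t$ and $-t$ are $p$-adic values of $P$, and by homogeneity so are $\pm p^{k\ell}t$ for all $\ell\ge0$. Thus $P$ is symmetric at $p$.

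An absolutely irreducible $P$ is not composite. For large $p$ it has a nonsingular root modulo $p$ by the Lang--Weil estimate, and then $p\Z_p\subseteq P(\Z_p^s)$ by \eqref{eq:hensel}. In both cases we conclude by Theorem \ref{thm:main}.
\end{proof}

\section{The lower bounds}

We now prove Theorem \ref{thm:lower}. Let $c_d$ satisfy \eqref{eq:vdc} with $\gamma=\gamma_P(N)$. Define a measure $\nu$ on $\Z$ by $\nu(0)=\gamma$ and $\nu(\pm d)=c_d/2$, and put $M(q)=\nu(q\Z)$. The Fourier transform of $\nu$ is nonnegative. So is that of $n\mapsto\nu(qn)$, since each of its values is an average of $q$ values of $\widehat\nu$. Hence every periodic function $\phi$ with nonnegative Fourier coefficients satisfies
\begin{equation}\label{eq:test}
 \sum_n\nu(qn)\phi(n)\ge\widehat\phi(0)M(q)\qquad(q\ge1).
\end{equation}
In particular, testing $\nu$ against the indicator function of $q\Z$ gives $M(q)\ge1/q$.

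\begin{proposition}[Composite polynomials]
If $P$ is composite, then $\gamma\gg(\log N)^{-2}$.
\end{proposition}

\begin{proof}
Write $P=g(h)$ with $r=\deg g\ge2$. Choose an absolutely irreducible factor of the polynomial $(g(T)-g(T'))/(T-T')$. It is not proportional to $T-T'$, because $g'\ne0$. Let $\cP$ be the set of large primes that split completely in a number field over which this factor is defined. Then $\cP$ has positive density.

For $p\in\cP$, let $u_p(n)$ be the number of solutions of $g(t)=n$ in $\F_p$, and let $\beta_p$ be the proportion of $n\in\F_p$ with $u_p(n)=0$. The mean of $u_p$ is $1$, and the mean of $u_p^2$ is at least $2-o(1)$ by the Lang--Weil estimate. Since $u_p\le r$ and the mean of $\max\{u_p-1,0\}$ is $\beta_p$, the variance of $u_p$ is at most $r\beta_p$. Thus $\beta_p\ge1/(2r)$. Put
\[
 \psi_p=\beta_p-1_{u_p=0}=\beta_p-\prod_{i=1}^r\Bigl(1-\frac{u_p}i\Bigr).
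\]
This function has mean zero, is bounded by $1$, and equals $\beta_p$ at every value of $P$. The Fourier coefficients of $u_p^i$ at nonzero frequencies are sums $p^{-1}\sum e(ag(t_1)/p)$ over the curve $g(t_1)=\dots=g(t_i)$. Since $g(t_1)$ is nonconstant on every component of this curve and $p$ is large, they are $O(p^{-1/2})$ by the Weil--Bombieri bound \cite[Theorem 6]{Bombieri}. So all Fourier coefficients of $\psi_p$ are $O(p^{-1/2})$.

Let $z$ be large, and let $p,p'$ run over the $L\asymp z/\log z$ primes of $\cP\cap(z,2z]$. For a large constant $C$, the function
\[
 \phi(n)=\sum_{p\ne p'}\Bigl(Cz\,1_{pp'\mid n}
 -\frac{\psi_p(n)\psi_{p'}(n)+\psi_p(-n)\psi_{p'}(-n)}2\Bigr)
\]
has nonnegative Fourier coefficients. Indeed, modulo $pp'$ those of the first term are at least $C/(4z)$, and those of the second are real and $O(1/z)$. For every $n$ we have
\[
 \sum_{p\ne p'}\psi_p(n)\psi_{p'}(n)\ge\Bigl(\sum_p\psi_p(n)\Bigr)^2-L.
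\]
If $|n|\in D_P(N)$, then one of $\pm n$ is a value of $P$, and therefore
\[
 \phi(n)\le Cz\Bigl(\frac{\log N}{\log z}\Bigr)^2+L-\frac{L^2}{8r^2}.
\]
Take $z$ to be a large multiple of $(\log N)^2$, so that the right side is at most $-L^2/(16r^2)$. Since $\phi(0)\ll zL^2$, the case $q=1$ of \eqref{eq:test} gives $\gamma\gg1/z$.
\end{proof}

\begin{proposition}[Failure of symmetry]
If $P$ fails to be symmetric at infinitely many primes, then $\gamma\ge N^{-O(1/\log\log N)}$.
\end{proposition}

\begin{proof}
Put $z=\sqrt{\log N}$. Let $\cP$ be the set of primes in $(z,2z]$ at which $P$ is not symmetric, and let $\Pi$ be their product. By Lemma \ref{lem:values}, we have $L=|\cP|\asymp z/\log z$, and
\[
 V_{p,j}\cap(-V_{p,j})=\varnothing\qquad(p\in\cP,\ j\ge j_0).
\]
We claim that whenever $\Pi^{j_0}\mid q$, there is a divisor $d$ of $\Pi$ with at least $L/2$ prime factors such that
\begin{equation}\label{eq:step}
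 M(qd)\ge8^{-L}M(q).
\end{equation}

For $p\in\cP$, write $q=p^jq'$ with $p\nmid q'$, and set
\[
 \psi_p(n)=1_{V_{p,j}}(q'n)-1_{V_{p,j}}(-q'n).
\]
This is a real odd function of $n$ modulo $p$, constant on cosets of the $m$th powers. It is thus a combination of at most $m$ nontrivial multiplicative characters with coefficients of modulus at most $1$. Its Fourier coefficients are purely imaginary and have modulus at most $m/\sqrt p$. With $\omega=4/L$, define
\[
 \phi(n)=\prod_{p\in\cP}\bigl(\cos\omega+i\psi_p(n)\sin\omega+1_{p\mid n}\bigr).
\]
For large $N$ we have $\omega m/\sqrt p\le1/p$, so each factor has nonnegative Fourier coefficients. The same is then true of $\phi$. Moreover $\widehat\phi(0)\ge(\cos\omega)^L\ge1/2$ and $|\phi|\le2^L$.

Suppose that $\nu(qn)>0$ and that fewer than $L/2$ primes of $\cP$ divide $n$. Then $n\ne0$, so $\sigma qn$ is a value of $P$ for some sign $\sigma$. It follows that $\psi_p(n)=\sigma$ for \emph{every} $p\in\cP$ not dividing $n$. If $r$ is the number of these primes, then $\phi(n)$ is a positive multiple of $e^{i\sigma\omega r}$. Since $2<\omega r\le4$, we have $\Re\phi(n)<0$. By \eqref{eq:test},
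\[
 \tfrac12M(q)\le2^L\sum_dM(qd),
\]
where $d$ runs over the divisors of $\Pi$ with at least $L/2$ prime factors. This proves \eqref{eq:step}.

Start with $q=\Pi^{j_0}$, for which $M(q)\ge1/q=e^{-O(z)}$, and apply \eqref{eq:step} repeatedly. Each step multiplies $q$ by at least $z^{L/2}$. After $\lceil2\log N/(L\log z)\rceil$ steps we have $q>N$, and hence $M(q)=\gamma$. Therefore $\gamma\ge\exp(-O(z+\log N/\log z))$, as required.
\end{proof}

\appendix

\section{Proof of the recurrence theorem}

\begin{proof}[Proof of Corollary \ref{cor:recurrence}]
Suppose first that the conditions of Theorem \ref{thm:main} hold. We may assume that $N$ is large. Put $H=\lfloor\sqrt N\rfloor$, take coefficients $c_d$ attaining $\gamma_P(H)$, and regard $A$ as a subset of $\Z/N'\Z$ with $N'=N+H$. This does not change $|A\cap(A+d)|$ for $d\le H$. By orthogonality and Parseval's identity,
\[
 \sum_dc_d|A\cap(A+d)|
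 =\frac1{N'}\sum_{r\bmod N'}\Bigl|\sum_{a\in A}e\Bigl(\frac{ar}{N'}\Bigr)\Bigr|^2
 \sum_dc_d\cos\frac{2\pi dr}{N'}
 \ge\frac{|A|^2}{N'}-\gamma_P(H)|A|.
\]
The left side is a weighted average, so the required bound holds for some $d\in D_P(H)$. The sign of $d$ does not affect $|A\cap(A+d)|$.

Now suppose that the conditions fail, so that $N^{-o(1)}\le\gamma=\gamma_P(N)\le1$ by Theorem \ref{thm:lower}. By the minimax theorem there is a probability measure $\mu$ on $\T$ with
\[
 \int\cos(2\pi d\theta)\,d\mu(\theta)\le-\gamma\qquad(d\in D_P(N)).
\]
Split $[N]$ into $L=\lceil C\gamma^{-2}\log N\rceil$ intervals whose lengths differ by at most $1$, where $C$ is a large constant. On the $i$th interval put $f(n)=\cos2\pi(\theta_in+\omega_i)$, where the $\theta_i$ have law $\mu$, the $\omega_i$ are uniform on $\T$, and all are independent.

Let $d\in D_P(N)$ with $d\le d_0=\gamma N/(100L)$. The sum of $f(n)f(n+d)$ over pairs lying in a common interval has expectation at most $-\frac\gamma2(N-Ld)$. It is a sum of $L$ independent terms, each bounded by $2N/L$. At most $Ld$ pairs meet two intervals. By Hoeffding's inequality and a union bound, we can fix $f$ so that
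\[
 \sum_{n\le N-d}f(n)f(n+d)\le-\frac{\gamma N}4\qquad(d\in D_P(N),\ d\le d_0).
\]

Put $F=\frac12+\alpha f$ with $\alpha=\frac1{100}\sqrt{\gamma/L}$. Expanding, we find for $1\le d\le N$ that
\[
 \sum_{n\le N-d}F(n)F(n+d)-\frac1N\Bigl(\sum_{n\le N}F(n)\Bigr)^2
 \le-\frac d5+\alpha^2\sum_{n\le N-d}f(n)f(n+d).
\]
For every $d\in D_P(N)$ the right side is at most $-\alpha^2\gamma N/4$. This follows from the choice of $f$ if $d\le d_0$, and from $|f|\le1$ if $d>d_0=100\alpha^2N$.

Finally, include each $n\in[N]$ in $A$ independently with probability $F(n)$. By the bounded differences inequality, there is an outcome in which $|A|$ and all the numbers $|A\cap(A+d)|$ are within $O(\sqrt{N\log N})$ of their expectations. For this set,
\[
 |A\cap(A+d)|\le\frac{|A|^2}N-\frac{\alpha^2\gamma N}8\qquad(d\in D_P(N)),
\]
and the same inequality is trivial for $d>N$. Since $\alpha^2\gamma\asymp\gamma^4/\log N=N^{-o(1)}$, no error term $CN^{1-c}$ is admissible.
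\end{proof}

\section{Values near zero}\label{app:zero}

\begin{proof}[Proof of Lemma \ref{lem:values}]
Fix an embedded resolution of $P=0$ over $\Q$. It has good reduction at all large primes, and this has the following consequence \cite[Theorem 2.4 and the proof of Theorem 3.1]{Denef}. For large $p$, the points of $\Z_p^s$ at which $P\ne0$ are covered by the images of finitely many maps $(p\Z_p)^s\to\Z_p^s$, on each of which $P$ pulls back to
\[
 u(t)\,t_1^{N_1}\cdots t_r^{N_r}.
\]
Here $0\le r\le s$, $u$ is a unit of $\Z_p[[t_1,\dots,t_s]]$, and the $N_i$ are positive integers bounded independently of $p$.

Charts with $r=0$ give only unit values. If $r\ge1$ and $p\nmid N_1$, we may absorb an $N_1$th root of $u/u(0)$ into $t_1$, and so assume that $u$ is constant. Put $g=\gcd(N_1,\dots,N_r)$. The chart contributes $u(\Z_p^\times)^g$ to $V_{p,j}$ if $j=\sum N_i\ell_i$ for some integers $\ell_i\ge1$, and it contributes nothing otherwise. Once $j$ exceeds a bound depending only on the $N_i$, this condition is equivalent to $g\mid j$. The first assertion follows, with $m$ any common multiple of $4k$ and all the $N_i$.

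Symmetry at $p$ is a first-order property of the valued field $\Q_p$. By the theorems of Ax--Kochen \cite{AK} and Ax \cite{Ax}, the set of primes with any such property differs by a finite set from a Boolean combination of sets of the form $\{p:F\text{ has a root modulo }p\}$ with $F\in\Z[T]$. By Chebotarev's theorem, such a combination is finite or has positive natural density.
\end{proof}

\begin{thebibliography}{FLMMR26}

\bibitem[Ax68]{Ax}
J.~Ax. The elementary theory of finite fields. \emph{Ann. of Math.}, 88:239--271, 1968.

\bibitem[AK65]{AK}
J.~Ax and S.~Kochen. Diophantine problems over local fields I. \emph{Amer. J. Math.}, 87:605--630, 1965.

\bibitem[BDN09]{BDN}
A.~Bodin, P.~D\`ebes, and S.~Najib. Indecomposable polynomials and their spectrum. \emph{Acta Arith.}, 139:79--100, 2009.

\bibitem[Bom66]{Bombieri}
E.~Bombieri. On exponential sums in finite fields. \emph{Amer. J. Math.}, 88:71--105, 1966.

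\bibitem[Den87]{Denef}
J.~Denef. On the degree of Igusa's local zeta function. \emph{Amer. J. Math.}, 109:991--1008, 1987.

\bibitem[DR21]{DR}
J.~R. Doyle and A.~Rice. Multivariate polynomial values in difference sets. \emph{Discrete Anal.}, 2021, Paper No.~11.

\bibitem[FL26a]{FL1}
S.~Fan and A.~Lott. The van der Corput property for sums of two squares. arXiv preprint, June 2026.

\bibitem[FL26b]{FL2}
S.~Fan and A.~Lott. The optimal van der Corput property for squares, 2026. arXiv:2610.07765.

\bibitem[FLMMR26]{FLMMR}
S.~Fan, A.~Lott, \'A.~Magyar, M.~Matolcsi, and I.~Z. Ruzsa. On the van der Corput property for cubes, 2026. arXiv:2611.05267.

\bibitem[FJ08]{FJ}
M.~D. Fried and M.~Jarden. \emph{Field Arithmetic}. Springer, third edition, 2008.

\bibitem[Gre24]{Green}
B.~Green. On S\'ark\"ozy's theorem for shifted primes. \emph{J. Amer. Math. Soc.}, 37:1121--1201, 2024.

\bibitem[GT10]{GT10}
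B.~Green and T.~Tao. Linear equations in primes. \emph{Ann. of Math.}, 171:1753--1850, 2010.

\bibitem[GT12]{GT12}
B.~Green and T.~Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math.}, 175:465--540, 2012.

\bibitem[KMF78]{KMF}
T.~Kamae and M.~Mend\`es France. Van der Corput's difference theorem. \emph{Israel J. Math.}, 31:335--342, 1978.

\bibitem[Kat80]{Katz}
N.~M. Katz. \emph{Sommes exponentielles}. Ast\'erisque 79. Soci\'et\'e Math\'ematique de France, 1980.

\bibitem[LW54]{LW}
S.~Lang and A.~Weil. Number of points of varieties in finite fields. \emph{Amer. J. Math.}, 76:819--827, 1954.

\bibitem[LM13]{LM}
N.~Lyall and \'A.~Magyar. Optimal polynomial recurrence. \emph{Canad. J. Math.}, 65:171--194, 2013.

\bibitem[Mon94]{Montgomery}
H.~L. Montgomery. \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. CBMS Regional Conference Series in Mathematics 84. American Mathematical Society, 1994.

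\bibitem[NS14]{NS}
M.~Nin\v{c}evi\'c and S.~Slijep\v{c}evi\'c. Positive exponential sums and odd polynomials. \emph{Rad Hrvat. Akad. Znan. Umjet. Mat. Znan.}, 18(519):35--53, 2014.

\bibitem[Ope26]{OAI}
OpenAI. A power saving for intersective polynomial differences with an exponent depending only on the degree. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[Ruz84]{Ruzsa}
I.~Z. Ruzsa. Connections between the uniform distribution of a sequence and its differences. In \emph{Topics in Classical Number Theory}, Colloq. Math. Soc. J\'anos Bolyai 34, pages 1419--1443. North-Holland, 1984.

\bibitem[Sli10]{Sli}
S.~Slijep\v{c}evi\'c. On van der Corput property of squares. \emph{Glas. Mat. Ser. III}, 45:357--372, 2010.

\bibitem[Vau97]{Vaughan}
R.~C. Vaughan. \emph{The Hardy--Littlewood Method}. Cambridge University Press, second edition, 1997.

\end{thebibliography}

\end{document}
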